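\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hall}{\operatorname{hall}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\miss}{\operatorname{miss}}

\begin{document}

\title{Stabilization of Matching Games at Minimum Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{stable} when its matching number coincides with its fractional matching number. These are exactly the graphs on which network bargaining games and cooperative matching games have stable solutions.

Every graph can be made stable by blocking players, that is, by removing vertices, and a smallest such set can be found in polynomial time. When each player has a blocking cost, the problem is NP-hard, and the best known approximation ratio, due to Ahmadian, Hosseinzadeh and Sanit\`a, can be linear in the number \(n\) of players. Whether a much better ratio is possible has remained open.

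We show that it is not. For every \(\varepsilon>0\), there is no polynomial-time \(n^{1-\varepsilon}\)-approximation unless \(\mathrm{FPT}=\mathrm{W[1]}\), and no \(2^{(\log n)^{1-\varepsilon}}\)-approximation unless \(\mathrm{P}=\mathrm{NP}\). Both bounds hold with unit edge weights, unit capacities and only two cost values.

The first bound rests on a result about bipartite graphs. Unless \(\mathrm{FPT}=\mathrm{W[1]}\), one cannot efficiently tell a graph in which a set of at most \(n^{\varepsilon}\) vertices violates Hall's condition from one in which no set of at most \(n^{1-\varepsilon}\) vertices does.
\end{abstract}

\section{Introduction}

In \emph{Cooperative Matching Games}~\cite{SS} and \emph{Network Bargaining Games}~\cite{KT08}, the players are the vertices of a graph \(G=(V,E)\), and an edge is a deal that two players can make. Here every deal has value one, and every player can take part in at most one deal. Together the players can therefore earn \(\nu(G)\), the size of a maximum matching.

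Both games ask for a division of this value from which nobody wants to deviate. In both, such a division exists precisely when \(\nu(G)\) equals
\begin{equation}
\nu_f(G):=\max\Big\{\sum_{e\in E}x_e \;:\; \sum_{e\ni v}x_e\le 1\ \ \forall v\in V,\ x\ge0\Big\},
\end{equation}
see~\cite{DIN,KT08}. In that case \(G\) is called \emph{stable}. A triangle is not stable, so one may ask for the cheapest change that makes a given graph stable. This has been studied for removing edges~\cite{Bock,KS}, for raising edge weights~\cite{Add}, and for removing vertices, which models blocking players.

The least \emph{number} of vertices to remove can be computed in polynomial time~\cite{AHS,Ito}, also with edge weights~\cite{KS}. Gerstbrein, Sanit\`a and Verberk~\cite{GSV} showed that with vertex capacities this number is NP-hard to approximate within \(n^{1-\varepsilon}\). They also showed that the problem remains easy if a given maximum matching has to survive. Their algorithm uses augmenting walks to identify vertices that \emph{every} solution must remove.

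Some players may be more expensive to block than others. Ahmadian, Hosseinzadeh and Sanit\`a~\cite{AHS} introduced the version with vertex costs, for unit weights and unit capacities. They proved it NP-hard and gave an LP-based \(O(\gamma)\)-approximation, where \(\gamma\le n\) is the size of the Tutte set in the Gallai--Edmonds decomposition. They also showed that their analysis is nearly tight for their relaxation. To our knowledge, no super-constant hardness bound was known. This leaves two questions:
\emph{
\begin{itemize}
\item[(i)] Can the linear ratio be improved by a polynomial factor?
\item[(ii)] Is there even a constant-factor approximation?
\end{itemize}
}

\paragraph{Our Results.}
Both answers are negative. In Section~\ref{sec:stab} we rule out an \(n^{1-\varepsilon}\)-approximation unless \(\mathrm{FPT}=\mathrm{W[1]}\), and hence also under the Exponential Time Hypothesis. The exponent in the ratio of~\cite{AHS} is thus optimal. In Section~\ref{sec:np} we rule out a \(2^{(\log n)^{1-\varepsilon}}\)-approximation unless \(\mathrm{P}=\mathrm{NP}\). We do not know whether the first bound also follows from \(\mathrm{P}\ne\mathrm{NP}\).

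Most of the work is in Section~\ref{sec:hall}, where we prove an \(n^{\varepsilon}\) versus \(n^{1-\varepsilon}\) gap for the smallest set violating Hall's condition. This is also the girth of a transversal matroid. Computing it exactly is known to be NP-hard (Stockmeyer, see~\cite{McC}) and W[1]-hard~\cite{Gas}. The hardness of detecting a small violator planted in a random graph has been used as a cryptographic assumption~\cite{ABW}. We are not aware of an earlier polynomial gap under a worst-case assumption.

We use the fact from~\cite{GSV} that, once a maximum matching is fixed, a closed augmenting walk at an exposed vertex forces the removal of that vertex. We make such a vertex too expensive to remove. A cheap solution must then change which matchings are maximum, and in our graphs this requires a Hall violator. Our analysis of Hall violators resembles their treatment of an auxiliary graph through \emph{ties}, that is, distinct pieces with the same projection. They show that a path without ties corresponds to a true augmenting trail. We show that a part of our auxiliary graph without ties corresponds to a true clique. Our ties are between cosets of subspaces.

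We bound the number of ties with the lossless expanders of Kalev and Ta-Shma~\cite{KTS}, which follow the approach of~\cite{GUV}. Creating a gap from W[1]-hardness with an algebraic graph goes back to Lin~\cite{Lin}. Testing along axis-parallel lines goes back to~\cite{BFL}, and the view of consistent lists as covering spaces appears in~\cite{DM,GK}.

\section{Preliminaries and Notation}

\paragraph{Problem definition.}
A \textbf{vertex-stabilizer} of \(G\) is a set \(S\subseteq V\) whose removal leaves a stable graph \(G\setminus S\). A \textbf{Hall violator} of a bipartite graph \(B\) with sides \(L\) and \(R\) is a set \(I\subseteq L\) with \(|N(I)|<|I|\).

\smallskip\noindent
\textbf{Minimum-cost vertex-stabilizer problem:} given a graph with nonnegative vertex costs, find a vertex-stabilizer of least total cost.

\smallskip\noindent
\textbf{Hall violator problem:} given \(B\), compute the least size \(\hall(B)\) of a Hall violator, where \(\hall(B)=\infty\) if there is none.

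\smallskip
The assumption \(\mathrm{FPT}\neq\mathrm{W[1]}\) says that one cannot decide whether a graph \(\Gamma\) has a \(k\)-clique in time \(f(k)|V(\Gamma)|^{O(1)}\), for any computable \(f\).

\paragraph{Notation.}
Graphs are simple, and \(n\) is the number of vertices of the graph under discussion. We write \(N(I)\) for the set of neighbours of \(I\), \([m]\) for \(\{1,\dots,m\}\), and \(T+s\) for \(T\cup\{s\}\). A vertex is \emph{exposed} by a matching if no edge of the matching contains it.

\paragraph{Duality and augmenting structures.}
A \emph{fractional vertex cover} is a vector \(y\ge 0\) with \(y_u+y_v\ge1\) for all edges \(uv\). By weak duality, a graph is stable if it has a matching \(M\) and a fractional vertex cover of total value \(|M|\). To certify instability we use the following case of~\cite[Theorem 3]{GSV}.

\begin{lemma}\label{lem:blossom}
Suppose a graph has a triangle and a maximum matching \(M\) such that no edge of \(M\) has exactly one endpoint in the triangle. Then the graph is not stable.
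\end{lemma}
\begin{proof}
As \(M\) is maximum, it contains one edge of the triangle. The third vertex is exposed, and the triangle is a closed augmenting walk at that vertex. Replacing the matched edge by the value \(\frac12\) on all three edges gives a fractional matching of value \(|M|+\frac12\).
\end{proof}

\paragraph{Auxiliary Construction.}
Fix integers \(t\ge4\) and \(k\ge t+2\), and a prime \(q\). Put
\begin{equation}
\sigma=(t-2)k,\qquad h=\lfloor q^{\sigma/(\sigma+1)}\rfloor+1,\qquad \Delta=h\sigma k^2 .
\end{equation}
We assume that \(q\) is so large that \(\Delta<q\). In particular \(q>k^2\) and \(q>h\).

For \(j\in[k]\), let \(W_j\) be the space of homogeneous polynomials of degree \(jk-1\) in \(\F_q[X,Y]\). It has dimension \(jk\). For \(r\in\F_q\), define the differential operators
\[
\partial_r=r\frac{\partial}{\partial X}+\frac{\partial}{\partial Y},\qquad D_r=\partial_r^{\,k}.
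\]
These operators commute. For \(T\subseteq\F_q\) let \(D_T=\prod_{r\in T}D_r\), and let \(H_r\) be the kernel of \(D_r\) on \(W_k\).

\begin{lemma}\label{lem:kernels}
\begin{itemize}
\item[(a)] For \(2\le j\le k\), the operator \(D_r\) maps \(W_j\) onto \(W_{j-1}\). For \(F\in W_j\), the image \(D_rF\) determines, and is determined by, the first \((j-1)k\) Taylor coefficients of \(F(X,1)\) at \(r\).
\item[(b)] If \(|T|\le k-1\), then the kernel of \(D_T\) on \(W_k\) is the direct sum of the \(k\)-dimensional spaces \(H_r\), \(r\in T\).
\end{itemize}
\end{lemma}
\begin{proof}
Use the coordinates \(U=X-rY\) and \(Y\). In these coordinates \(\partial_s=(s-r)\,\partial/\partial U+\partial/\partial Y\) for every \(s\in\F_q\).

(a) Write \(F=\sum_i c_iU^iY^{jk-1-i}\). The \(c_i\) are the Taylor coefficients of \(F(X,1)\) at \(r\). The operator \(D_r=(\partial/\partial Y)^k\) kills the monomials with \(i\ge(j-1)k\). Since \(q>k^2\), it sends the others to nonzero multiples of the monomials \(U^iY^{(j-1)k-1-i}\), which form a basis of \(W_{j-1}\).

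(b) By (a), each \(H_r\) has dimension \(k\), and the kernel of \(D_T\) has dimension \(|T|k\). It contains every \(H_r\) with \(r\in T\), so it suffices to show that their sum is direct. The operator \(D_{T\setminus\{r\}}\) kills all summands other than \(H_r\). We check that it is injective on \(H_r\). A nonzero \(F\in H_r\) is divisible by \(U^{(k-1)k}\). For \(s\ne r\), the operator \(\partial_s\) lowers the least exponent of \(U\) by exactly one, as long as that exponent is positive. We apply fewer than \((k-1)k\) such operators, so the result is nonzero.
\end{proof}

The next lemma is due to Kalev and Ta-Shma~\cite{KTS}, up to constants, and builds on~\cite{Kop}. We include their argument in the form we need. For \(f\in\F_q[X]\) let \(J_r(f)=(f(r),f'(r),\dots,f^{(\sigma-1)}(r))\).

\begin{lemma}\label{lem:expander}
Every set \(\cF\) of at most \(q^{\sigma-1}\) polynomials of degree less than \(k^2\) satisfies
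\[
\sum_{r\in\F_q}\big(|\cF|-|J_r(\cF)|\big)\le\Delta|\cF| .
\]
\end{lemma}
\begin{proof}
There are at most \(q^\sigma<h^{\sigma+1}\) points \((r,J_r(f))\) with \(r\in\F_q\) and \(f\in\cF\). So some nonzero polynomial \(\Phi_0(X,Z_0,\dots,Z_{\sigma-1})\), of degree less than \(h\) in each variable, vanishes on all of them. As long as \(\Phi_i\) involves a \(Z\)-variable, let \(\Phi_{i+1}\) be its derivative with respect to the one of largest index. Since \(h<q\), all these polynomials are nonzero. The last one lies in \(\F_q[X]\).

Write \(\Phi[f]=\Phi(X,f,f',\dots,f^{(\sigma-1)})\). Each \(\Phi_i[f]\) has degree at most \(\Delta<q\), so \(\Phi_0[f]=0\) for all \(f\in\cF\). Let \(i(f)\ge1\) be the least index with \(\Phi_{i(f)}[f]\neq0\). Call \(r\) \emph{regular} for \(f\) if \(\Phi_{i(f)}[f](r)\ne0\). At least \(q-\Delta\) values are regular for each \(f\). It is therefore enough to show that \(J_r(f)\neq J_r(g)\) whenever \(r\) is regular for two distinct \(f,g\in\cF\).

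Suppose that \(J_r(f)=J_r(g)\). Then \(i(f)=i(g)=:i\), because both are the index of the first polynomial in the sequence that is nonzero at \((r,J_r(f))\). Let \(Z_j\) be the variable with \(\Phi_i=\partial\Phi_{i-1}/\partial Z_j\). The polynomial \(u=f-g\) vanishes at \(r\) to some order \(\mu\) with \(j<\sigma\le\mu<q\). Hence \(u^{(j)}\) vanishes at \(r\) to order exactly \(\mu-j\ge1\). The lower derivatives of \(u\) vanish to higher order, and so does any product of two or more of \(u,\dots,u^{(j)}\). Expanding around \(g\) gives
\[
0=\Phi_{i-1}[f]-\Phi_{i-1}[g]\equiv\Phi_i[g]\,u^{(j)}\pmod{(X-r)^{\mu-j+1}} .
\]
This contradicts \(\Phi_i[g](r)\neq0\).
\end{proof}

\section{Hall Violators}\label{sec:hall}

This section establishes the gap on which our main result is based.

\begin{theorem}\label{thm:hall}
Let \(\varepsilon>0\). Unless \(\mathrm{FPT}=\mathrm{W[1]}\), no polynomial-time algorithm distinguishes bipartite graphs with \(\hall(B)\le n^{\varepsilon}\) from those with \(\hall(B)>n^{1-\varepsilon}\).
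\end{theorem}

\paragraph{Overview of the strategy.}
We encode a candidate \(k\)-clique as a vector. There are too many vectors to give each its own vertex, so the vertices of \(B\) are cosets of large subspaces. The subspaces are indexed by the lines and points of a product set. A line coset is adjacent to the point cosets that contain it. We choose multiplicities so that the cosets through a single vector violate Hall's condition by a narrow margin.

The danger is that a set could violate Hall's condition because many of its line cosets fall into the same point coset. We call this a tie. Lemma~\ref{lem:expander} implies that ties are rare in every set that is not almost as large as the whole graph. In a small violator, the cosets chosen on a line and at a point of that line are therefore almost in bijection. We restrict attention to a small random grid, start far from all exceptions, and follow these bijections. The cosets we meet turn out to share a vector, and this vector encodes a clique.

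\paragraph{A more detailed description.}
Fix \(t\ge4\), and let \((\Gamma,k)\) be a clique instance with \(k\ge t+2\). For a prime \(q\) put
\[
m=k-t,\qquad \tau=\binom k2+1,\qquad Q=q^k,\qquad d=\Big\lfloor\frac{q}{m\tau}\Big\rfloor,\qquad \delta=\frac{\Delta}{d}.
\]
For fixed \(k\) we have \(\Delta=o(q)\) and \(d=\Theta(q)\). So there is a computable \(q_0(k)\) such that every prime \(q\ge q_0(k)\) satisfies \(d\geq1\) and
\begin{equation}\label{eq:delta}
\delta<\frac{1}{10\,(m\tau+1)^{m+2}} .
\end{equation}
This implies \(\Delta<q\). We take the least prime \(q\ge q_0(k)\) with \(Q\ge|V(\Gamma)|\), and identify the vertices of \(\Gamma\) with distinct elements of \(\F_q^k\).

\smallskip\noindent\emph{Tests.}
Split the \(k^2\) coefficients of \(F\in W_k\) into blocks \(F_1,\dots,F_k\in\F_q^k\), and let \(\Lambda=W_k\oplus\F_q^{2k}\). There are \(\tau\) \emph{types}: the symbol \(0\), and the pairs \((i,j)\) with \(1\le i<j\le k\). Define linear maps \(\psi_e:W_k\to\F_q^{2k}\) by \(\psi_0(F)=0\) and \(\psi_{(i,j)}(F)=(F_i,F_j)\).

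A vector \((F,w)\in\Lambda\) \emph{passes test} \(0\) if \(w=0\). It passes test \(e=(i,j)\) if \(\psi_e(F)-w\) is a pair of adjacent vertices of \(\Gamma\). Thus it passes all tests if and only if \(w=0\) and \(F_1,\dots,F_k\) form a clique.

\smallskip\noindent\emph{Seeds.}
Choose \(m\tau\) disjoint subsets of \(\F_q\) of size \(d\), called \emph{classes}, one for each pair of a \emph{position} \(p\in[m]\) and a type \(e\). Their elements are called \emph{seeds}. For a seed \(s\) of type \(e\), and for a set \(T\) of seeds, put
\[
K_s=\{(F,\psi_e(F)):F\in H_s\},\qquad K_T=\sum_{s\in T}K_s .
\]
Adding an element of \(K_s\) to a vector does not change the outcome of test \(e\). If \(|T|\le m+2\), then by Lemma~\ref{lem:kernels}(b) the sum defining \(K_T\) is direct, and \((F,w)\mapsto F\) maps \(K_T\) bijectively onto the kernel of \(D_T\). In particular,
\begin{equation}\label{eq:meet}
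K_{T+s}\cap K_{T+s'}=K_T\qquad\text{if }|T|\le m\text{ and }s,s'\notin T\text{ are distinct seeds.}
\end{equation}

A \emph{point} is a set of \(m\) seeds, one from each position. A \emph{line} is a set of \(m-1\) seeds from distinct positions. A \emph{flag} is a pair \((\ell,P)\) of a line and a point with \(\ell\subset P\). There are \((\tau d)^m\) points and \(m(\tau d)^{m-1}\) lines. Each point is in \(m\) flags, and each line is in \(\tau d\) flags.

If all seeds of a line \(\ell\) have the same type \(e\), a coset of \(K_\ell\) is \emph{admissible} when its vectors pass test \(e\). For every other line, all cosets of \(K_\ell\) are admissible.

\smallskip\noindent\emph{The graph \(B\).}
\begin{enumerate}
\item For each line \(\ell\) and each admissible coset \(a\) of \(K_\ell\) in \(\Lambda\), put \(\tau d+1\) copies of \((\ell,a)\) in \(L\).
\item For each point \(P\) and each coset \(a'\) of \(K_P\) in \(\Lambda\), put \(m\) copies of \((P,a')\) in \(R\).
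\item Join every copy of \((\ell,a)\) to every copy of \((P,a')\) whenever \(\ell\subset P\) and \(a\subseteq a'\).
\end{enumerate}
Since \(m\tau d\le q\) and \(m<k\), we have
\begin{equation}\label{eq:count}
m(\tau d)^m<m(\tau d)^{m-1}(\tau d+1)\le 2q^m\le Q .
\end{equation}
Each \(K_\ell\) has \(Q^{t+3}\) cosets and each \(K_P\) has \(Q^{t+2}\). Hence
\begin{equation}\label{eq:size}
Q^{t+2}\le n\le 2Q^{t+4}\le Q^{t+5}.
\end{equation}

\begin{lemma}\label{lem:yes}
If \(\Gamma\) has a \(k\)-clique, then \(\hall(B)\le Q\).
\end{lemma}
\begin{proof}
Let \(v\in\Lambda\) pass all tests, and let \(I\) consist of all copies of \((\ell,v+K_\ell)\), over all lines \(\ell\). Then \(N(I)\) consists of the copies of \((P,v+K_P)\), over all points \(P\). By~\eqref{eq:count}, \(|N(I)|<|I|\le Q\).
\end{proof}

For the converse we need to count ties.

\begin{definition}
Let \(T\subseteq T'\) be sets of seeds, and let \(A\) be a set of cosets of \(K_T\). Two distinct members of \(A\) are \emph{tied at \(T'\)} if they lie in the same coset of \(K_{T'}\). We write
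\[
A[T']=\{a+K_{T'}:a\in A\},\qquad \loss(A,T')=|A|-|A[T']| .
\]
\end{definition}

At most \(2\loss(A,T')\) members of \(A\) take part in a tie at \(T'\).

\begin{lemma}\label{lem:ties}
If \(|T|\le m+1\) and \(A\) is a set of at most \(Q^{t-3}\) cosets of \(K_T\), then
\[
\sum_{s}\loss(A,T+s)\le\Delta|A| ,
\]
where \(s\) ranges over the seeds outside \(T\).
\end{lemma}
\begin{proof}
Call \(D_TF\in W_{k-|T|}\) the \emph{shadow} of the coset \((F,w)+K_T\). Let \(\cF_i\) be the set of polynomials that are the shadow of at least \(i\) members of \(A\). Then \(\sum_{i\ge1}|\cF_i|=|A|\).

Two distinct cosets with the same shadow differ by a vector \((0,w)\) with \(w\ne0\). No such vector lies in \(K_{T+s}\), so these cosets are not tied at \(T+s\). Two cosets whose shadows have different images under \(D_s\) are not tied at \(T+s\) either. For each image under \(D_s\), pick a shadow of largest multiplicity that has this image. The members of \(A\) with the picked shadows are pairwise untied, and so
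\[
|A[T+s]|\ge\sum_i|D_s\cF_i| .
\]
Identify each shadow \(F\) with \(F(X,1)\). Since \((k-|T|-1)k\ge\sigma\), Lemma~\ref{lem:kernels}(a) gives \(|D_s\cF_i|\ge|J_s(\cF_i)|\). Also \(|\cF_i|\le Q^{t-3}\le q^{\sigma-1}\). Apply Lemma~\ref{lem:expander} to each \(\cF_i\) and add the inequalities.
\end{proof}

From now on, let \(I\) be a Hall violator with \(|I|\le Q^{t-3}\). For a line \(\ell\), let \(A_\ell\) be the set of cosets \(a\) such that \(I\) contains a copy of \((\ell,a)\). For a point \(P\), let \(A_P=\bigcup_{\ell\subset P}A_\ell[P]\). All these sets have size at most \(|I|\), so Lemma~\ref{lem:ties} applies to them.

\begin{definition}
A \emph{grid} is a choice of one seed from each class. Its points and lines are those formed by the chosen seeds. For a given grid we use the following terms.
\begin{itemize}
\item For a grid line \(\ell\), a member of \(A_\ell\) is \emph{clean} if it takes part in no tie within \(A_\ell\) at a grid point \(P\supset\ell\).
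\item A \emph{node} is a pair \((P,a)\), where \(P\) is a grid point and \(a\in A_P\).
\item Nodes \((P,a)\) and \((P',a')\) are \emph{linked} if \(\ell=P\cap P'\) is a line and some clean member of \(A_\ell\) is contained in both \(a\) and \(a'\).
\item A node \((P,a)\) is \emph{defective} if (1) for some line \(\ell\subset P\), the coset \(a\) contains no clean member of \(A_\ell\), or (2) for two distinct grid seeds \(s,s'\notin P\), the coset \(a\) is tied with another member of \(A_P\) at \(P+s+s'\).
\end{itemize}
\end{definition}

For \(\ell\subset P\), a coset \(a\in A_P\) contains at most one clean member of \(A_\ell\). So a node \((P,a)\) has at most one link to each grid point that shares a line with \(P\), and exactly one if it is not defective. The graph of links therefore has maximum degree at most \(m\tau\).

\begin{lemma}\label{lem:safe}
Some grid has a node whose distance from every defective node, in the graph of links, is greater than \(m\).
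\end{lemma}
\begin{proof}
Let \(\alpha\) be the average of \(|A_P|\) over all points, and let \(\beta>0\) be the average of \(|A_\ell|\) over all lines. We have \(|N(I)|=m(\tau d)^m\alpha\) and \(|I|\le m(\tau d)^{m-1}(\tau d+1)\beta\). As \(I\) is a violator,
\[
\alpha<\Big(1+\frac1{\tau d}\Big)\beta\le(1+\delta)\beta .
\]
By Lemma~\ref{lem:ties}, the average of \(\loss(A_\ell,P)\) over all flags is at most \(\delta\beta\). For a flag put
\[
\miss(\ell,P)=|A_P|-|A_\ell[P]|=|A_P|-|A_\ell|+\loss(A_\ell,P)\ge0 .
\]
The average of \(\miss\) is at most \(2\delta\beta\). Since it is nonnegative, we also get \(\alpha\ge(1-\delta)\beta\), and hence \(\beta\le2\alpha\).

Choose the seeds of the grid independently and uniformly. The grid has \(\tau^m\) points and \(m\tau^m\) flags. All points are equally likely to belong to it, and so are all flags. The expected number of nodes is thus \(\tau^m\alpha\).

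A grid flag \((\ell,P)\) causes at most \(\miss(\ell,P)+2\sum_{P'}\loss(A_\ell,P')\) defects of kind (1), where \(P'\) ranges over the \(\tau\) grid points containing \(\ell\). The expected number of defects of kind (1) is therefore at most \(m\tau^m(2+2\tau)\delta\beta\).

For kind (2), fix the classes of the seeds of \(P\), and two further classes for \(s\) and \(s'\). Given \(P\), the seeds \(s\) and \(s'\) are independent and uniform in their classes. We have
\[
\loss(A_P,P+s+s')=\loss(A_P,P+s)+\loss(A_P[P+s],P+s+s').
\]
By Lemma~\ref{lem:ties}, each term on the right has expectation at most \(\delta|A_P|\). There are at most \((m\tau)^2/2\) choices for the two further classes. So the expected number of defects of kind (2) is at most \(2(m\tau)^2\tau^m\delta\alpha\).

In total, the expected number of defective nodes is at most \(10(m\tau)^2\delta\,\tau^m\alpha\). At most \((m\tau+1)^m\) nodes lie within distance \(m\) of any given node. By~\eqref{eq:delta}, the expected number of nodes within distance \(m\) of a defective node is less than \(\tau^m\alpha\), which is the expected number of all nodes.
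\end{proof}

Fix a grid and a node \((P_0,a_0)\) as in Lemma~\ref{lem:safe}. For a grid point \(P\), move from \(P_0\) to \(P\) by replacing the seeds in which they differ, in increasing order of position. Starting at \((P_0,a_0)\), follow the unique link at each step. There are at most \(m\) steps, so every node we meet is non-defective. Call the last node \((P,a_P)\). The absence of ties makes these choices consistent.

\begin{lemma}\label{lem:section}
Every grid line \(\ell\) has a coset \(a_\ell\in A_\ell\) that is contained in \(a_P\) for all grid points \(P\supset\ell\).
\end{lemma}
\begin{proof}
Each \(a_P\) with \(P\supset\ell\) contains exactly one clean member of \(A_\ell\). So it suffices to show that \((P,a_P)\) and \((P',a_{P'})\) are linked whenever \(P\) and \(P'\) differ in exactly one position \(p\). We use induction on the number of positions greater than \(p\) in which \(P\) differs from \(P_0\).

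\emph{Case 1: there is no such position.}
Let \(\ell=P\cap P'\), and let \(\bar P\supset\ell\) be the point that agrees with \(P_0\) in position \(p\). By construction, each of \((P,a_P)\) and \((P',a_{P'})\) is equal or linked to \((\bar P,a_{\bar P})\). So both \(a_P\) and \(a_{P'}\) contain the clean member of \(A_\ell\) that lies in \(a_{\bar P}\).

\emph{Case 2: there is such a position.}
Let \(p'\) be the largest one. Let \(s\) be the seed of \(P'\) in position \(p\), and let \(s'\) be the seed of \(P_0\) in position \(p'\). Obtain \(\bar P\) and \(\bar P'\) from \(P\) and \(P'\) by replacing the seed in position \(p'\) with \(s'\). Let \((P,a^*)\) be the node at \(P\) that is linked to \((P',a_{P'})\). In the sequence
\[
(P,a_P),\quad(\bar P,a_{\bar P}),\quad(\bar P',a_{\bar P'}),\quad(P',a_{P'}),\quad(P,a^*),
\]
consecutive nodes are linked. The first and third links exist by construction, and the second by induction. Linked cosets intersect, and all four points are subsets of \(P+s+s'\). So the five cosets lie in one coset of \(K_{P+s+s'}\). Since \((P,a_P)\) has no defect of kind (2), we get \(a^*=a_P\).
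\end{proof}

If \(P,P'\supset\ell\) are distinct grid points, then \(a_P\cap a_{P'}\) contains \(a_\ell\), and by~\eqref{eq:meet} it is a coset of \(K_\ell\). Hence
\begin{equation}\label{eq:line}
a_\ell=a_P\cap a_{P'} .
\end{equation}

\begin{lemma}\label{lem:glue}
Some vector of \(\Lambda\) lies in \(a_\ell\) for every grid line \(\ell\). Consequently, \(\Gamma\) has a \(k\)-clique.
\end{lemma}
\begin{proof}
We prove the following for \(j=0,\dots,m\) by induction. If \(T\) consists of one grid seed from each of the positions \(j+1,\dots,m\), then some vector \(v_T\) lies in \(a_P\) for all grid points \(P\supseteq T\). For \(j=0\), the set \(T\) is a point and we take any \(v_T\in a_T\).

Let \(j\ge1\), and fix distinct grid seeds \(s,s'\) in position \(j\). Let \(\ell\) be any line obtained from \(T\) by adding one grid seed from each of the positions \(1,\dots,j-1\). We have \(v_{T+s}\in a_{\ell+s}\) and \(v_{T+s'}\in a_{\ell+s'}\), and these two cosets intersect. Therefore
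\[
v_{T+s}-v_{T+s'}\in K_{\ell+s+s'}\qquad\text{for every such }\ell .
\]
Apply~\eqref{eq:meet} to two choices of the seed in position \(1\). This shows that the membership still holds with that seed left out. Repeating this for positions \(2,\dots,j-1\) gives
\[
v_{T+s}-v_{T+s'}\in K_{T+s+s'}=K_{T+s}+K_{T+s'} .
\]
So we can choose \(v_T\) in \((v_{T+s}+K_{T+s})\cap(v_{T+s'}+K_{T+s'})\). For every \(\ell\) as above, \(v_T\) lies in \(a_{\ell+s}\cap a_{\ell+s'}\), which equals \(a_\ell\) by~\eqref{eq:line}. Every grid point \(P\supseteq T\) contains such a line, so \(v_T\in a_P\). This completes the induction.

The vector \(v_\emptyset\) lies in every \(a_P\), and by~\eqref{eq:line} in every \(a_\ell\). For each type \(e\), the grid has a line all of whose seeds have type \(e\). Its coset \(a_\ell\) is admissible, so \(v_\emptyset\) passes test \(e\). Thus \(v_\emptyset\) passes all tests and encodes a \(k\)-clique.
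\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Fix an integer \(t\ge\max\{4,8/\varepsilon\}\). Given a clique instance \((\Gamma,k)\), we may assume \(k\ge t+2\), by adding universal vertices and increasing \(k\) accordingly. By Bertrand's postulate, \(Q\le(4q_0(k))^k|V(\Gamma)|\). The cosets can be listed by linear algebra, so \(B\) can be built in time \(f(k)|V(\Gamma)|^{O(t)}\) for a computable \(f\).

If \(\Gamma\) has a \(k\)-clique, then Lemma~\ref{lem:yes} and~\eqref{eq:size} give \(\hall(B)\le Q\le n^{\varepsilon}\). If it has none, then Lemmas~\ref{lem:safe}--\ref{lem:glue} and~\eqref{eq:size} give
\[
\hall(B)>Q^{t-3}\ge n^{(t-3)/(t+5)}\ge n^{1-\varepsilon}.
\]
Since \(t\) does not depend on \(k\), a polynomial-time algorithm separating these cases would imply \(\mathrm{FPT}=\mathrm{W[1]}\).
\end{proof}

Theorem~\ref{thm:hall} also has a consequence for matrices, through the standard representation of transversal matroids (see~\cite{McC}). Form an \(R\times L\) matrix with independent uniform entries from \([4^n]\) on the edges of \(B\), and zeros elsewhere. The columns of a violator are linearly dependent. A set of columns containing no violator can be matched into \(R\), so it has a full-size minor that is a nonzero polynomial in the entries. By the Schwartz--Zippel lemma, all such sets are independent with probability at least \(1-n2^{-n}\). Under randomized reductions, the same gap therefore holds for the smallest linearly dependent set of columns of an integer matrix.

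\section{Minimum-Cost Vertex-Stabilizer}\label{sec:stab}

We can now answer question (i).

\begin{theorem}\label{thm:stab}
Let \(\varepsilon>0\). Unless \(\mathrm{FPT}=\mathrm{W[1]}\), the minimum-cost vertex-stabilizer problem has no polynomial-time \(n^{1-\varepsilon}\)-approximation, even if every cost is \(1\) or \(n\).
\end{theorem}

The reduction attaches a triangle to many vertices, as the gadgets of~\cite{GSV} do. Costs take over the role that capacities play there.

\begin{proof}
Let \(B\) be a bipartite graph with sides \(L\) and \(R\) and with \(n_B\ge3\) vertices. We build \(G\) from \(B\) as follows. For each \(u\in L\), add a vertex \(u'\) adjacent only to \(u\). Add a triangle \(zz'z''\), and join \(z\) to all of \(L\). Then \(G\) has \(n=n_B+|L|+3\le3n_B\) vertices. The vertices \(u'\) cost \(1\), and all other vertices cost \(n\).

\begin{claim}
The minimum cost of a vertex-stabilizer of \(G\) is \(\min\{\hall(B),n\}\).
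\end{claim}
\begin{proof}
(\(\le\)) The graph \(G\setminus\{z\}\) is bipartite, hence stable, so the minimum is at most \(n\). Now suppose that \(B\) has a Hall violator. Let \(I\) be a smallest one, and let \(u_0\in I\). By minimality and Hall's theorem, \(|N(I)|=|I|-1\), and \(B\) has a matching of \(I\setminus\{u_0\}\) onto \(N(I)\). Here \(N(I)\) is the neighbourhood in \(B\).

Remove \(S=\{u':u\in I\}\). Extend the matching by \(u_0z\), by \(z'z''\), and by the edges \(uu'\) for \(u\in L\setminus I\). The result has size \(|L|+1\). Set \(y=\frac12\) on \(I\cup N(I)\cup\{z,z',z''\}\), set \(y=1\) on \(L\setminus I\), and set \(y=0\) elsewhere. This is a fractional vertex cover of \(G\setminus S\) of value \(|L|+1\). So \(S\) is a vertex-stabilizer of cost \(\hall(B)\).

(\(\ge\)) A vertex-stabilizer of cost less than \(n\) has the form \(S=\{u':u\in I\}\) for some \(I\subseteq L\). Suppose that no subset of \(I\) is a Hall violator. Then \(I\) can be matched into \(R\). Adding \(z'z''\) and the edges \(uu'\) for \(u\in L\setminus I\) gives a matching of size \(|L|+1\) in \(G\setminus S\). It is maximum, because every edge meets \(L\) or belongs to the triangle. By Lemma~\ref{lem:blossom}, \(G\setminus S\) is not stable, a contradiction. Hence \(|S|=|I|\ge\hall(B)\).
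\end{proof}

We may assume \(\varepsilon<1\). Put \(\eta=\varepsilon/3\), and run an \(n^{1-\varepsilon}\)-approximation algorithm on \(G\). If \(\hall(B)\le n_B^{\eta}\), it returns a solution of cost at most \(3n_B^{1-2\eta}\), which is at most \(n_B^{1-\eta}\) for large \(n_B\). If \(\hall(B)>n_B^{1-\eta}\), every solution costs more than \(n_B^{1-\eta}\). Theorem~\ref{thm:hall} now implies \(\mathrm{FPT}=\mathrm{W[1]}\).
\end{proof}

The difficulty lies entirely in the choice of the matching. If a maximum matching to be preserved is part of the input, the algorithm of~\cite{GSV} removes only vertices that belong to every solution. Its output is then optimal for all nonnegative costs at once.

\section{NP-Hardness of Approximation}\label{sec:np}

Finally, we answer question (ii) under the weakest possible assumption.

\begin{theorem}\label{thm:np}
Let \(\varepsilon>0\). Unless \(\mathrm{P}=\mathrm{NP}\), the minimum-cost vertex-stabilizer problem has no polynomial-time \(2^{(\log n)^{1-\varepsilon}}\)-approximation, even if every cost is \(1\) or \(n\).
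\end{theorem}

We reduce from the following problem.

\smallskip\noindent
\textbf{Red-Blue Set Cover problem.} Given a family of sets of red and blue elements, choose a subfamily that covers all blue elements and as few red elements as possible.

\smallskip
For every \(\varepsilon>0\), this problem is NP-hard to approximate within \(2^{(\log n_0)^{1-\varepsilon}}\), where \(n_0\) is the input size. This is a result of Dinur and Safra~\cite{DS}; see also~\cite{CMV}. Covering problems were earlier used for a different stabilization problem in~\cite{Add}.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We may assume that the instance is feasible and that its optimum is at least \(1\), since both conditions are easy to check. Let \(L\) be the set of pairs \((j,C)\), where \(C\) is a set of the family and \(j\in C\) is blue. Put \(\lambda=|L|\). The graph \(G\) consists of the vertices in \(L\) and the following:
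\begin{itemize}
\item for each \(u\in L\), a vertex \(u'\) of cost \(1\), adjacent only to \(u\);
\item for each blue \(j\), a triangle \(z_jz_j'z_j''\), with \(z_j\) adjacent to all pairs \((j,C)\);
\item for each red \(r\), \(2\lambda\) copies of \(r\) of cost \(1\), each adjacent to all pairs \((j,C)\) with \(r\in C\).
\end{itemize}
The vertices of \(L\) and of the triangles cost \(n\).

\begin{claim}
A cover with \(\rho\) red elements yields a vertex-stabilizer of cost at most \(3\lambda\rho\). A vertex-stabilizer of cost \(c\) yields, in polynomial time, a cover with at most \(c/\lambda\) red elements.
\end{claim}
\begin{proof}
(\(\Rightarrow\)) For each blue \(j\), choose \(u_j=(j,C)\) with \(C\) in the cover. Remove the vertices \(u_j'\) and all copies of the covered red elements. This costs at most \(\lambda+2\lambda\rho\le3\lambda\rho\). The only remaining neighbour of \(u_j\) is \(z_j\).

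Take the matching formed by the edges \(u_jz_j\) and \(z_j'z_j''\) for all \(j\), and \(uu'\) for all other \(u\in L\). Set \(y=\frac12\) on the vertices \(u_j\) and on the triangles, \(y=1\) on the rest of \(L\), and \(y=0\) elsewhere. This is a fractional vertex cover whose value is the size of the matching. So the remaining graph is stable.

(\(\Leftarrow\)) Let \(S\) be a vertex-stabilizer of cost \(c\). If \(c\ge n\), take the whole family, as there are at most \(n/\lambda\) red elements. Otherwise \(S\) contains only vertices of cost \(1\). Call a red element \emph{bought} if at least \(\lambda\) of its copies are in \(S\). At most \(c/\lambda\) red elements are bought. We take all sets whose red elements are all bought.

Suppose that these sets do not cover some blue \(j\), and let \(M\) be a maximum matching of \(G\setminus S\). If \(M\) joins \(z_j\) to a pair \((j,C)\), then \(C\) contains a red element that is not bought. More than \(\lambda\) copies of it remain, and \(M\) covers at most \(\lambda\) of them. So we can rematch \((j,C)\) to an exposed copy. Thus some maximum matching has no edge leaving the triangle of \(j\). By Lemma~\ref{lem:blossom}, \(G\setminus S\) is not stable, a contradiction.
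\end{proof}

By the claim, a \(\theta\)-approximation for the minimum-cost vertex-stabilizer problem gives a \(3\theta\)-approximation for Red-Blue Set Cover. As \(n\) is polynomial in \(n_0\), we have \(3\cdot2^{(\log n)^{1-\varepsilon}}\le2^{(\log n_0)^{1-\varepsilon/2}}\) for \(0<\varepsilon<1\) and large \(n_0\). This proves the theorem.
\end{proof}

\end{document}
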